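\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\cl}{\mathcal L}
\newcommand{\cb}{\mathcal B}
\newcommand{\ch}{\mathcal H}
\newcommand{\cx}{\mathcal X}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Black solitons of the fractional NLS]{Black solitons of the fractional nonlinear Schr\"odinger equation: the sharp stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

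\begin{abstract}
The kink of the fractional $\phi^4$ model is also the black soliton of the defocusing cubic Schr\"odinger equation with a Riesz derivative of order $\al$. We determine its stability for every $\al\in(0,2)$. The soliton is orbitally stable if and only if $\al\ge\al_*$, where $\al_*\approx1.808$ solves
$\Gamma(\frac{1+\al}2)^2(1-\sin\frac{\pi\al}2)=2\Gamma(\al)\sin\frac{\pi\al}2$.
Below $\al_*$, and in particular for the square root of the Laplacian, it has infinitely many unstable eigenvalues. Above $\al_*$ we prove a Lipschitz stability estimate in the energy space, which persists at $\al_*$ in a slightly weaker metric. No spectral assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

Fractional dispersion has become accessible in optics. Following the proposal \cite{Lo}, nonlinear propagation governed by a Riesz derivative of order $\al=1$ has been observed in the laboratory \cite{Ho}. The natural model there is a fractional nonlinear Schr\"odinger (NLS) equation. In a defocusing medium its basic coherent structure is the black soliton, a stationary dip of the intensity across which the phase jumps by $\pi$.

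The profile of the black soliton is the kink of the real fractional $\phi^4$ theory. Stefanov and Kevrekidis \cite{SK} found the sharp tails of this kink and proved stability results for real parabolic and wave models. In their conclusions they pose the problem of stability under the Schr\"odinger flow, which is the one relevant to experiments. The numerical study \cite{De} leaves the same problem open.

In this paper we solve it throughout the sub-Laplacian range. The answer differs both from the real models and from the classical case $\al=2$, where the kink is stable. Through the long-range interaction, the phase jump creates an attractive potential $c_\al|x|^{-\al}$ for perturbations of the phase. This potential scales like the dispersion, so it competes with the constant in the fractional Hardy inequality. It wins when $\al<\al_*\approx 1.808$, and the soliton is then unstable. Most of our work goes into the converse: for $\al\ge\al_*$, the core of the soliton produces no other instability.

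\section{Mathematical Setup and Main Results}

Let $0<\al<2$ and let $D^\al$ be the Fourier multiplier with symbol $|\xi|^\al$. We consider
\begin{equation}\label{nls}
i\psi_t=D^\al\psi+(|\psi|^2-1)\psi,\qquad x\in\R .
\end{equation}
Its real stationary solutions satisfy
\begin{equation}\label{kink}
D^\al\phi=V\phi,\qquad V:=1-\phi^2 .
\end{equation}
We use the following known result; see also \cite{PSV,SK}.

\begin{theorem}[Cabr\'e--Sire, {\cite[Theorems 2.4 and 2.7]{CS}}]\label{t:cs}
Equation \eqref{kink} has a unique solution with $\phi'>0$, $\phi(0)=0$ and $\phi(\pm\infty)=\pm1$. It is odd, and $\phi'(x)\le C(1+|x|)^{-1-\al}$.
\end{theorem}

This $\phi$ is the black soliton. Bootstrapping in \eqref{kink} gives $\phi'\in H^\infty$. Setting $\psi=\phi+w_1+iw_2$ and linearizing leads to the eigenvalue problem
\begin{equation}\label{eig}
\cl_-w_2=\la w_1,\qquad -\cl_+w_1=\la w_2,\qquad w_1,w_2\in H^\al,
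\end{equation}
where $\cl_-=D^\al-V$ and $\cl_+=D^\al+2-3V$. We call $\phi$ \emph{spectrally stable} if \eqref{eig} has no eigenvalue with $\re\la>0$. The real theory involves only $\cl_+$, which is non-negative. Our concern is $\cl_-$, for which
\begin{equation}\label{Lm}
\cl_-\phi=0,\qquad \cl_-\phi'=-2\phi^2\phi' .
\end{equation}

Let us recall the closest earlier work. For $\al=2$, linear stability was proved by Di Menza and Gallo \cite{DG}. Orbital stability is due to B\'ethuel, Gravejat, Saut and Smets \cite{BGSS} and to G\'erard and Zhang \cite{GZ}; see also \cite{GP}. Gravejat and Smets \cite{GS} proved a Lipschitz estimate and asymptotic stability. These arguments use integrability, ODE methods or the explicit profile. Dark solitons have also been studied for nonlocal nonlinearities \cite{dLM}, for quasilinear equations \cite{LQ}, and for a regularized NLS with an explicit profile, where Pelinovsky and Plum \cite{PP} found a threshold for spectral stability. We know of no earlier proof of stability or instability for \eqref{nls} with $\al<2$.

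\subsection{Main results}
Two constants govern the problem:
\begin{equation}\label{cH}
c=c_\al=\frac2\pi\Gamma(\al)\sin\frac{\pi\al}2,\qquad
H=H_\al=\frac1\pi\Gamma\Big(\frac{1+\al}2\Big)^2\Big(1-\sin\frac{\pi\al}2\Big).
\end{equation}
The first is the strength of the tail $V\sim c|x|^{-\al}$. The second is the sharp Hardy constant on $\R\setminus\{0\}$, see \cite{FS}. By Lemma \ref{l:star} below, $c_\al=H_\al$ for exactly one $\al=\al_*\in(0,2)$. Its value is $\al_*\approx1.808$.

We write $\|\cdot\|$ and $\dpr\cdot\cdot$ for the norm and scalar product of $L^2(\R)$, $\jx=(1+x^2)^{1/2}$, and
\[
J(x)=\frac{\al c}2|x|^{-1-\al},\qquad
[w]^2=\|D^{\al/2}w\|^2=\frac12\iint J(x-y)|w(x)-w(y)|^2\,dx\,dy .
\]
The symmetries of \eqref{nls} act by $\psi_{\theta,y}=e^{i\theta}\psi(\cdot+y)$.

\subsection{Instability below the threshold}

\begin{theorem}[Instability]\label{t:inst}
Let $0<\al<\al_*$.
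\begin{enumerate}
\item The eigenvalues of \eqref{eig} with positive real part are real, and they form an infinite sequence $\la_1\ge\la_2\ge\dots$ tending to $0$.
\item Equation \eqref{nls} has a solution $\psi\in\phi+C((-\infty,0];H^1)$ such that
\[
\|\psi(t)-\phi\|_{H^1}\le Ce^{\la_1t},\qquad
\inf_{\theta,y}\big\|\jx^{-1}(\psi(0)_{\theta,y}-\phi)\big\|>0 .
\]
\end{enumerate}
\end{theorem}

{\bf Remarks:}
\begin{itemize}
\item The data $\psi(-T)$ tend to $\phi$ in $H^1$ as $T\to\infty$, yet they reach a fixed distance from its orbit. Thus $\phi$ is orbitally unstable.
\item At large scales $\phi$ looks like the map $x/|x|$ from $\R$ to the unit circle. That Hardy's inequality decides the stability of such equator maps is a familiar idea for harmonic maps; see \cite{JK}, and \cite{MP} for a fractional instance.
\end{itemize}

\subsection{Coercivity and spectral stability}
For $\al>1$ we have $V\in L^1$. On $\cb=\{w\in L^\infty(\R):[w]<\infty\}$ we define
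\[
Q(w)=[w]^2-\int V|w|^2,\qquad
\|w\|_*^2=\|\jx^{-1}w\|^2+\iint_{|x-y|<1}J(x-y)|w(x)-w(y)|^2 .
\]
By Plancherel's theorem, the last integral is comparable to $\|w'\|^2_{H^{\al/2-1}}$.

\begin{theorem}[Coercivity]\label{t:coer}
Let $\al_*\le\al<2$. There are $C_0,C$ such that, for all real $w\in\cb$,
\[
Q^+(w):=Q(w)+C_0\dpr w{\phi'}^2\ge0,\qquad
\|w\|_*^2\le C\big(Q^+(w)+\dpr w{\phi\phi'}^2\big).
\]
If $\al>\al_*$, the same upper bound holds for $[w]^2$. For every $\al\in[\al_*,2)$, the soliton is spectrally stable.
\end{theorem}

{\bf Remark:} The proof is analytic. The decimal constants in it come from values of elementary functions, $\Gamma(1.8)$ and $\zeta(1.8)$. No numerical approximation of $\phi$ or of a spectrum is used.

\subsection{Orbital stability}
For $\al>1$, the energy and the energy space are
\[
E(\psi)=\tfrac12[\psi]^2+\tfrac14\|1-|\psi|^2\|^2,\qquad \cx=\{\psi\in\cb:E(\psi)<\infty\}.
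\]
Equation \eqref{nls} is globally well posed in $\cx$; see Section \ref{s:cauchy}. We measure the distance to $\phi$ by
\begin{align*}
d(\psi)&=[\psi-\phi]+\|\jx^{-1}(\psi-\phi)\|+\||\psi|^2-\phi^2\|,\\
d_*(\psi)&=\|\psi-\phi\|_*+\||\psi|^2-\phi^2\| .
\end{align*}
Note that $d_*\le Cd$. The two differ only at low frequencies.

\begin{theorem}[Orbital stability]\label{t:stab}
Let $\al_*\le\al<2$. There are $\eps_0,C>0$ such that, if $\psi_0\in\cx$ and $d(\psi_0)<\eps_0$, the solution of \eqref{nls} with datum $\psi_0$ satisfies
\[
\sup_{t\in\R}\ \inf_{\theta,y}\ d_*\big(\psi(t)_{\theta,y}\big)\le C\,d(\psi_0).
\]
If $\al>\al_*$, this holds with $d$ in place of $d_*$.
\end{theorem}

\section{Preliminaries}

\subsection{The two constants}
Put $b=(\al-1)/2$. The formula for the Fourier transform of a power gives, for $x\neq0$,
\begin{equation}\label{powers}
D^\al\sgn x=c\,|x|^{-\al}\sgn x,\qquad D^\al|x|^b=H|x|^{b-\al}.
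\end{equation}

\begin{lemma}\label{l:star}
There is $\al_*\in(1.8,2)$ such that $c>H$ on $(0,\al_*)$ and $c<H$ on $(\al_*,2)$.
\end{lemma}

\begin{proof}
Let $S=\sin\frac{\pi\al}2$ and $F=\Gamma'/\Gamma$. For $\al\ne1$,
\[
\frac{d}{d\al}\log\frac cH=F(\al)-F\Big(\frac{1+\al}2\Big)+\frac{\pi\cos(\pi\al/2)}{2S(1-S)},
\]
and $|\cos\frac{\pi\al}2|\ge1-S$. On $(0,1)$ the last term is at least $1/\al$, while $F(\al)+1/\al=F(1+\al)>F(\frac{1+\al}2)$. So $c/H$ increases there, starting from the limit $1$ at $\al=0$. On $(1,2)$ the derivative is at most $F(2)-F(1)-\pi/2<0$, so $c/H$ decreases from $+\infty$ to $0$. At $\al=1.8$ it equals $1.058\ldots$.
\end{proof}

\subsection{Ground state identities}
We use the ground state representation (cf.\ \cite{FS})
\begin{equation}\label{gsr}
[hz]^2=\int z^2\,hD^\al h+\frac12\iint J(x-y)h(x)h(y)(z(x)-z(y))^2 .
\end{equation}
It follows by expanding the square, for real $z\in C_0^\infty$ and any real $h$ that is smooth near the support of $z$ and has $\jx^{-1-\al}h\in L^1$.

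The choice $h=\phi'$ shows that $\cl_+\ge0$, with kernel spanned by $\phi'$. Since the essential spectrum is $[2,\infty)$, $\cl_+$ has a bounded positive inverse $T$ on $\{\phi'\}^\perp$.

Now let $\al>1$. Functions in $\cb$ satisfy $|w(x)-w(y)|\le C[w]|x-y|^b$. Each is a limit of $C_0^\infty$ functions, in the seminorm $[\cdot]$ and also boundedly and locally uniformly. Indeed, one may cut off and mollify, because a cut-off function at scale $n$ has seminorm $O(n^{-b})$. This justifies the integrations by parts below.

Taking $h=\phi$ in \eqref{gsr} and using Fatou's lemma, we get for odd real $v=\phi z\in\cb$
\begin{equation}\label{odd}
Q(v)\ge\int_0^\infty\!\!\int_0^\infty J_o(x,y)\phi(x)\phi(y)(z(x)-z(y))^2\,dx\,dy\ge0,
\end{equation}
where $J_o(x,y)=J(x-y)-J(x+y)>0$. Also, for $\psi=\phi+w_1+iw_2\in\cx$, expanding $E$ and using \eqref{kink} gives, as in \cite{GS},
\begin{equation}\label{energy}
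E(\psi)-E(\phi)=\tfrac12Q(w_1)+\tfrac12Q(w_2)+\tfrac14\|\eta\|^2,\qquad\eta=|\psi|^2-\phi^2 .
\end{equation}

\subsection{Reduction of the eigenvalue problem}
A number $\la\ne0$ is an eigenvalue of \eqref{eig} if and only if there is $v\ne0$ in $H^\al$ with
\begin{equation}\label{red}
v\perp\phi',\qquad \cl_-v+\la^2Tv\in\operatorname{span}\{\phi'\}.
\end{equation}
The correspondence is $w_2=v$, $w_1=\la^{-1}\cl_-v$. Pairing with $v$ gives
\begin{equation}\label{red2}
\la^2=-Q(v)/\dpr{Tv}v\in\R ,
\end{equation}
where $Q(v)=[v]^2-\int V|v|^2$ makes sense on $H^{\al/2}$ for every $\al$.

\section{Instability: Proof of Theorem \ref{t:inst}}

\subsection{Negative directions}

\begin{lemma}\label{l:neg}
If $c>H$, then $Q$ is negative definite on subspaces of $C_0^\infty(\R)$ of arbitrarily large dimension.
\end{lemma}

\begin{proof}
Let $Q_\infty(v)=[v]^2-c\int|x|^{-\al}v^2$ on $C_0^\infty(\R\setminus\{0\})$. Take $v=|x|^bk(n^{-1}\log|x|)$ with $0\ne k\in C_0^\infty$, and apply \eqref{gsr} with $h=|x|^b$. In the variable $\log|x|$, the double integral has a convolution kernel proportional to $|\sinh\frac t2|^{-1-\al}+(\cosh\frac t2)^{-1-\al}$, so it is $O(1/n)$. Hence $Q_\infty(v)=2n(H-c)\|k\|^2+O(1/n)<0$ for large $n$.

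The functions $v_j=\rho^{jb}v(\cdot/\rho^j)$, $1\le j\le N$, all have this same value of $Q_\infty$. For large $\rho$ their supports are disjoint and the cross terms are $O(\rho^{b-\al})$. So $Q_\infty$ is negative definite on their span $Z$.

By \eqref{kink} and \eqref{powers}, $L^\al(V\phi)(Lx)=D^\al[\phi(L\,\cdot)](x)$ converges to $c|x|^{-\al}\sgn x$ in $\mathcal D'(\R\setminus\{0\})$ as $L\to\infty$. Since $V\ge V|\phi|$, for $z\in Z$ we get
\[
L^{\al-1}Q(z(\cdot/L))\le[z]^2-\int L^\al(V|\phi|)(Lx)z^2\,dx\longrightarrow Q_\infty(z).
\]
The convergence is uniform on the unit sphere of $Z$, which proves the lemma.
\end{proof}

\subsection{The unstable eigenvalues}
Since $\cl_+\le D^\al+2$, for $v\perp\phi'$ we have
\[
\dpr{Tv}v=\sup_z\big(2\dpr vz-\dpr{\cl_+z}z\big)\ge\dpr{(D^\al+2)^{-1}v}v .
\]
So for $\la>0$ the form $[v]^2+\la^2\dpr{Tv}v$ is equivalent to $\|v\|^2_{H^{\al/2}}$ on $H^{\al/2}\cap\{\phi'\}^\perp$. Relative to it, $\int Vv^2$ is positive and compact, with eigenvalues $\mu_1(\la)\ge\mu_2(\la)\ge\dots\to0$. By \eqref{red}, $\la>0$ is an eigenvalue of \eqref{eig} exactly when some $\mu_n(\la)$ equals $1$.

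By the min-max principle, each $\mu_n$ is continuous and strictly decreasing, and $\mu_n<1$ for large $\la$. Lemma \ref{l:neg} shows that $\mu_n>1$ for small $\la$. So $\mu_n(\la_n)=1$ for exactly one $\la_n$. Moreover $\la_n\to0$, because $\mu_n(\la)\to0$ for fixed $\la$. Together with \eqref{red2}, this proves part (1).

\subsection{Nonlinear instability}
We construct a trajectory on the unstable manifold by Lyapunov's power series method. For $w=\psi-\phi$, regarded as $\R^2$-valued, \eqref{nls} reads $w_t=\mathcal Aw+\mathcal N(w)$. Here $\mathcal A$ is the operator in \eqref{eig}, and $\mathcal N$ is a sum of bounded quadratic and cubic maps on $H^1$. The operator $\mathcal A$ is a bounded perturbation of a skew-adjoint operator on $H^1$. So the equation is locally well posed, and $\|(\mu-\mathcal A)^{-1}\|\le C/\mu$ for large $\mu$.

For every $\mu>0$, the map $\mu-\mathcal A:H^{1+\al}\to H^1$ is a compact perturbation of the invertible multiplier obtained by setting $V=0$. For $\mu>\la_1$ it is injective, hence invertible. Thus $\|(k\la_1-\mathcal A)^{-1}\|_{H^1\to H^1}\le C/k$ for all $k\ge2$.

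We look for $w=\sum_{k\ge1}e^{k\la_1t}Z_k$, where $Z_1\in H^\infty$ is a small real eigenvector for $\la_1$. The equation becomes
\[
Z_k=(k\la_1-\mathcal A)^{-1}\mathcal N(Z)_k,\qquad k\ge2,
\]
where products of sequences are convolutions. The contraction principle solves this in $\ell^1(\mathbb N;H^1)$, and then $\sum k\|Z_k\|_{H^1}<\infty$. We obtain a non-stationary solution for $t\le0$ with the stated decay.

If $\psi(0)$ were on the orbit of $\phi$, it would be a stationary solution in $\phi+H^1$, contradicting uniqueness. As $|y|\to\infty$, $\psi(0)_{\theta,y}$ approaches a constant in the weighted norm, and so stays away from $\phi$. Hence the infimum in (2) is positive. \qed

\section{Quantitative bounds for the kink}

From now on $\al_*\le\al<2$, so that $c\le H$. We set
\[
\de=2-\al\in(0,\tfrac15),\quad \be=\al-1=2b,\quad
\si=\frac1{\Gamma(\al)\cos(\pi\de/2)},\quad r=1-2^{-\de}.
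\]
As functions of $\de$, $\log\si$ is convex and $r$ is concave. The functions $\si$, $r$, $c/\be$ and $\si c=\frac2\pi\tan\frac{\pi\de}2$ are increasing. Evaluating at $\de=\frac15$, and using $\log(2\be/\al)\le-\frac12\de-\frac38\de^2$, we obtain
\begin{equation}\label{const}
\begin{gathered}
1\le\si\le e^{0.607\de},\quad \si\be\le\min(1,0.504\al),\quad \de\le\si c\le0.2069,\quad c/\be\le0.23,\\
0.64\de\le r\le0.1295,\quad \si r\le0.1462,\quad (1+r)\be\ge0.9 .
\end{gathered}
\end{equation}

\subsection{Barriers and integral bounds}

\begin{lemma}\label{l:bar}
On $(0,\infty)$ the kink is concave, and
\begin{equation}\label{bar}
\sqrt{0.9}\,\tanh(x/\sqrt2)\le\phi(x)\le\tanh(0.764x).
\end{equation}
\end{lemma}

\begin{proof}
We start with a comparison principle. Let $z$ be odd, smooth and bounded with its derivatives, and suppose that $z\in H^2$ or $z(+\infty)<0$. If $(\cl_-+a)z\le0$ on $(0,\infty)$ for a bounded function $a>0$, then $z\le0$ there. Indeed, let $\tilde z$ be the odd extension of $z_+|_{(0,\infty)}$. Since $J_o>0$, we have $\dpr{D^\al z}{\tilde z}\ge[\tilde z]^2$. So $Q(\tilde z)+2\int_0^\infty a\tilde z^2\le0$, and \eqref{odd} gives $\tilde z=0$.

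Concavity now follows from $(\cl_-+2\phi^2)\phi''=-6\phi\phi'^2$.

Let $W=\tanh(x/\sqrt2)$, $U=1-W^2$ and $s=\al/2$. Then $-W''=WU$, $-(WU)''=WU(6U-2)$, and
\[
D^\al W=\frac{\sin\pi s}\pi\int_0^\infty\tau^{s-1}y_\tau\,d\tau,\qquad y_\tau=(\tau-\partial_x^2)^{-1}(WU).
\]
On $(0,\infty)$ we have $(\tau-\partial_x^2)(WU)\le(\tau+4)WU$ and
\[
(\tau-\partial_x^2)(\tau WU+W)-(\tau+1)^2WU=\tau W(6U^2-4U+1)\ge0 .
\]
The classical maximum principle gives $\frac{WU}{\tau+4}\le y_\tau\le\frac{\tau WU+W}{(\tau+1)^2}$. Integrating in $\tau$,
\[
2^{-\de}W(1-W^2)\le D^\al W\le W(1-sW^2),\qquad x>0 .
\]
So $u=\sqrt s\,W$ is a subsolution of \eqref{kink} on $(0,\infty)$. Also $u=\tanh(0.764x)$ is a supersolution, because $0.764\sqrt2>2^{1/9}>2^{\de/\al}$. Apply the comparison principle with $a=u^2+u\phi$, to $z=u-\phi$ and to $z=\phi-u$ respectively.
\end{proof}

\begin{lemma}\label{l:int}
With $G=1-\phi$,
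\[
\int_0^\infty V\le1.562,\qquad\int_0^\infty V^2\le0.963,\qquad\int_0^\infty G\le1.082 .
\]
\end{lemma}

\begin{proof}
By \eqref{odd} and \eqref{energy}, $\phi$ minimizes $E$ among odd real functions. Let $k=\frac12[\phi]^2$. Minimality under dilations gives $\int_0^\infty V^2=2\be k$, so $E(\phi)=\al k$. Testing \eqref{kink} with $\phi$ gives $k=\int_0^\infty(V-V^2)$, so $\int_0^\infty V=(1+2\be)k$.

From the Fourier transform of $W$,
\[
E(W)=\frac2\pi(\sqrt2\,\pi)^{-\be}\,\Gamma(\al+1)\zeta(\al)+\frac{\sqrt2}3 .
\]
This is convex in $\al$, since $|\xi|^\al$ is. It is below $0.943$ at $\al=2$ and below $1.081$ at $\al=1.8$. Therefore $k\le(0.943+0.69\de)/(2-\de)$. The first two bounds now reduce to $1.746\de-1.38\de^2\le0.295$ and $0.457\de-1.38\de^2\le0.04$, which hold on $[0,\frac15]$.

The polynomial $\frac58(1-t^2)^2-(1-t)^2$ has mean zero on $[0,1]$, and it changes sign once, from negative to positive. By concavity, $dx/d\phi$ is increasing. Substituting $t=\phi(x)$ thus gives $\int_0^\infty G^2\le\frac58\int_0^\infty V^2$. The third bound follows from $2G=V+G^2$.
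\end{proof}

\subsection{Separating the Hardy potential}
At $\al=\al_*$ we cannot afford any loss in the coefficient of the tail of $V$. We extract the tail exactly, by writing $\phi$ as an average of piecewise linear kinks.

\begin{lemma}\label{l:ramp}
There is a function $m\ge0$ such that $V\phi\le cx^{-\al}+m$ on $(0,\infty)$, and
\begin{gather}
\si\int_1^\infty y^\al m\,dy\le\Theta(\de):=1.082(\al+2\si c)-0.068\le2.328,\label{m1}\\
\si(1+r)\int_x^\infty(y^\be-x^\be)y^bm\,dy\ge G(x)x^b-0.01\qquad(x>0).\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
By concavity, $d\nu=-a\phi''(a)\,da$ is a probability measure on $(0,\infty)$. Integration by parts gives
\[
\nu((0,x))=\phi-x\phi',\qquad G(x)=\int(1-x/a)_+\,d\nu,\qquad \int a\,d\nu=2\int_0^\infty G\le2.164 .
\]
Since $D^\al\phi=-\frac c{2\be}|x|^{-\be}*\phi''$, we have $V\phi=\int f_a\,d\nu$, where
\[
f_a(x)=\frac c{2\be a}\big(|x-a|^{-\be}-(x+a)^{-\be}\big)>0 .
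\]
For $x>a$, $f_a(x)$ is the mean of the convex function $cy^{-\al}$ over $(x-a,x+a)$. Hence $m_a:=f_a-cx^{-\al}1_{x>a}\ge0$. With $m=\int m_a\,d\nu$,
\begin{equation}\label{split}
V\phi=cx^{-\al}(\phi-x\phi')+m\le cx^{-\al}+m .
\end{equation}
The following moments are computed in Appendix \ref{a:beta}:
\begin{equation}\label{mom}
\int_0^\infty m_a=\frac c\de a^{-\be},\qquad\int_0^\infty ym_a=a\int_0^\infty m_a,\qquad
\si\int_0^\infty y^\al m_a=\Big(\frac\al2+\si c\Big)a .
\end{equation}
In particular $\si\int_0^\infty y^\al m\le1.082(\al+2\si c)$.

By \eqref{bar}, $0.577\le\phi(1)\le0.6435$ and $\int_0^1\phi\le0.35$. So $(V\phi)(1)\ge0.377$ and $\int_0^1(\phi-x\phi')=2\int_0^1\phi-\phi(1)\le0.123$. Since $V\phi/x$ is decreasing, $V\phi\ge0.377x$ on $[0,1]$. Now \eqref{split} yields
\[
\si\int_0^1y^\al m\ge\tfrac14\cdot0.377-0.2069\cdot0.123>0.068,
\]
and \eqref{m1} follows.

For \eqref{m2}, note that $y\mapsto(y^{3b}-x^\be y^b)_+$ is convex, because $b<1<3b$. Let $a>x$ and $t=x/a$. Jensen's inequality, \eqref{mom} and \eqref{const} give
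\[
\si(1+r)\int_x^\infty(y^\be-x^\be)y^bm_a\ge(1+r)(1-t^\be)a^b\ge0.9(1-t)a^b .
\]
This falls short of $(1-t)x^b$ by at most
\[
(1-t)(t^b-0.9)a^b\le(1-t)\big(0.1-0.4(1-t)\big)a^b\le a^b/160 .
\]
Integrate in $\nu$, and use $\int a^b\,d\nu\le\sqrt{2.164}<1.6$.
\end{proof}

\section{Coercivity: Proof of Theorem \ref{t:coer}}

The difficulty lies in the even functions. We normalize them by one linear condition, chosen so that $D^\al$ has a non-negative explicit Green's function. A Schur test then treats the critical tail without loss. Finally we exchange the normalization for the condition $v\perp\phi'$. All functions in this section are real.

\subsection{A positive Green's function}
For $x,y\ge0$ put $\La=\La_0+R$, where
\begin{align*}
\La_0(x,y)&=\tfrac\si2\big(|x^\be-1|+|y^\be-1|-|x^\be-y^\be|\big),\\
R(x,y)&=\tfrac\si2\big(2\max(x,y)^\be-|x-y|^\be-(x+y)^\be\big).
\end{align*}
The kernel $\La_0$ equals $\si(1-\max(x,y)^\be)$ on $[0,1]^2$, equals $\si(\min(x,y)^\be-1)$ on $[1,\infty)^2$, and vanishes elsewhere. It is the covariance of a two-sided Brownian motion in the time $\si(x^\be-1)$, so it is positive semidefinite. For $0<x\le y$ the binomial series gives
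\begin{equation}\label{Rser}
R(x,y)=\si(xy)^b\sum_{k\ge1}r_k(x/y)^{2k-b},\qquad r_k=-\binom\be{2k}>0,\qquad\sum_{k\ge1} r_k=r .
\end{equation}
Since $e^{-a|\log x-\log y|}$ is positive semidefinite for $a>0$, so is $R$. Moreover,
\begin{equation}\label{Rb}
0\le R(x,y)\le\si r\,x^2y^{\be-2}\le\si r\,x^\be\qquad(x\le y).
\end{equation}
Let $\ch$ be the Hilbert space of functions on $[0,\infty)$ with reproducing kernel $\La$. Thus $z(x)=\dpr z{\La_x}_\ch$, where $\La_x=\La(x,\cdot)$.

\begin{lemma}\label{l:rk}
There is a linear functional $\ell$ on the even functions in $\cb$ such that $v-\ell(v)\in\ch$ and $\|v-\ell(v)\|_\ch^2\le\frac12[v]^2$.
\end{lemma}

\begin{proof}
Let $\mu$ be a finitely supported measure on $[0,\infty)$ of total mass zero. We have $\frac1{2\pi}\int_\R(1-\cos x\xi)|\xi|^{-\al}d\xi=\frac\si2|x|^\be$. The Cauchy--Schwarz inequality in Fourier variables, applied to the even extension of $\mu$, therefore gives
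\[
\Big(\int v\,d\mu\Big)^2\le\tfrac12[v]^2\iint-\tfrac\si2\big(|x-y|^\be+(x+y)^\be\big)d\mu\,d\mu
=\tfrac12[v]^2\Big\|\int\La_x\,d\mu\Big\|_\ch^2 .
\]
The equality holds because the two kernels differ by functions of a single variable. By the Riesz theorem, the closed span of the differences $\La_x-\La_y$ contains a unique $z$ with $z(x)-z(y)=v(x)-v(y)$ for all $x,y$. It depends linearly on $v$, and $\|z\|_\ch^2\le\frac12[v]^2$. Let $\ell(v)$ be the constant $v-z$.
\end{proof}

\subsection{A supersolution outside the core}

\begin{lemma}\label{l:out}
The function $h=x^b\phi$ satisfies
\[
\int_1^\infty\La(x,y)V(y)h(y)\,dy\le h(x)-0.09\quad(x\ge1),\qquad \int_1^\infty Vh\le1.25 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:ramp}, $Vh\le cy^{-1-b}+y^bm$. We treat the two terms in turn.

For $x\ge1$, direct integration and \eqref{Rser} give
\[
\int_1^\infty\La_0(x,y)y^{-1-b}dy=\frac{2\si}b(x^b-1),\qquad\int_0^\infty R(x,y)y^{-1-b}dy=\kappa x^b,
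\]
where $\kappa=2\si\sum_kr_k/(2k-b)$. In Appendix \ref{a:beta} we verify that
\begin{equation}\label{Hinv}
2\si/b+\kappa=1/H .
\end{equation}
Since $r_1=\be\de/2\le0.08$, we have $c\kappa\le0.4138\big(\frac{0.08}{1.5}+\frac{0.0495}{3.5}\big)<0.028$. Using $c\le H$, we conclude that
\begin{equation}\label{o1}
c\int_1^\infty\La(x,y)y^{-1-b}dy\le\frac cH(x^b-1)+c\kappa\le x^b-0.972 .
\end{equation}

For $x,y\ge1$, \eqref{Rb} gives
\[
\La(x,y)\le\si\big((1+r)y^\be-1\big)-\si(1+r)(y^\be-x^\be)_+ .
\]
Let $M(\de)=\max_{y\ge1}\big((1+r)y^{b-1}-y^{-b-1}\big)$. By \eqref{m1} and \eqref{m2},
\begin{equation}\label{o2}
\int_1^\infty\La(x,y)y^bm\,dy\le M(\de)\Theta(\de)-G(x)x^b+0.01 .
\end{equation}
We claim that $M\Theta$ increases on $[0,\frac15]$. The maximum defining $M$ is attained where $y^\be=\frac{3-\de}{(1+\de)(1+r)}$. This point satisfies $y\le3$, since $3^\de\le1+1.23\de\le(1+\de)(1+r)$. Differentiating at the maximum,
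\[
\frac{M'}M=\frac1\be\Big(\frac{(1+b)\,2^{-\de}\log2}{1+r}-\log y\Big)\ge\frac{0.747-1.099}{0.8}=-0.44 .
\]
On the other hand, $\Theta'/\Theta\ge1.082/2.328>0.46$. This proves the claim, and so $M\Theta\le M(\frac15)\Theta(\frac15)\le0.37455\cdot2.328<0.872$. Adding \eqref{o1} and \eqref{o2} gives the first inequality.

For the second, \eqref{bar} gives $\int_0^1V\ge0.842$, so $\int_1^\infty V\le0.72$. Also $y^b-1\le by^b\log y\le y^\al/(3e)$ for $y\ge1$. Hence
\[
\int_1^\infty Vh\le\int_1^\infty V+\int_1^\infty(cy^{-\al}+m)(y^b-1)\le0.72+\frac c\be+\frac{2.328}{3e}<1.25 .\qedhere
\]
\end{proof}

\subsection{Even perturbations}
Let $g=(\phi^2-\frac45)\phi'$. Define a self-adjoint operator $A\ge0$ on $\ch$ by
\[
\dpr{Az}z_\ch=\int_0^1z^2+3.2\Big(\int_0^\infty gz\Big)^2 .
\]
The first term dominates the potential in the core. The second will pay for the change of normalization. The next lemma is proved in Appendix \ref{a:core}.

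\begin{lemma}\label{l:core}
We have $\|A\|\le0.786$, and $\dpr{A\La_y}{\La_y}_\ch\le0.014$ for all $y\ge1$.
\end{lemma}

\begin{proposition}\label{p:even}
For every $L>1$ there is $\eps>0$ such that $Q(v)\ge\eps\int_{-L}^Lv^2$ for all even $v\in\cb$ with $\dpr v{\phi'}=0$.
\end{proposition}

\begin{proof}
We first show that, for small $\eps>0$ and all $z\in\ch$,
\begin{equation}\label{pinned}
\int_0^\infty Vz^2+3.2\Big(\int_0^\infty gz\Big)^2+\eps\int_0^Lz^2\le\|z\|_\ch^2 .
\end{equation}
Put $A_\eps=(1+\eps)A$, $V_\eps=V+\eps1_{[0,L]}$, and $\tilde\La(x,y)=\dpr{(1-A_\eps)^{-1}\La_x}{\La_y}_\ch$. We have
\[
(1-A_\eps)^{-1}=1+A_\eps^{1/2}(1-A_\eps)^{-1}A_\eps^{1/2},\qquad\frac{0.014}{1-0.786}<\frac1{15}.
\]
So Lemma \ref{l:core} gives $|\tilde\La|\le\La+\frac1{15}$ on $[1,\infty)^2$ when $\eps$ is small. Now $1.25/15<0.09$, and $\La$ is bounded on $[1,\infty)\times[1,L]$. Lemma \ref{l:out} therefore implies, for small $\eps$,
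\[
\int_1^\infty|\tilde\La(x,y)|V_\eps(y)h(y)\,dy\le h(x),\qquad x\ge1 .
\]
By Schur's test, $\iint\tilde\La(x,y)f(x)f(y)\le\int f^2/V_\eps$ for bounded $f$ with compact support in $[1,\infty)$. The Cauchy--Schwarz inequality in $\ch$ then gives
\[
\Big(\int fz\Big)^2\le\dpr{(1-A_\eps)z}z_\ch\int f^2/V_\eps .
\]
Take $f=V_\eps z1_{[1,n]}$ and let $n\to\infty$. We get $\int_1^\infty V_\eps z^2\le\dpr{(1-A_\eps)z}z_\ch$. Since $V\le1$, this implies \eqref{pinned}.

By Lemma \ref{l:rk} and \eqref{pinned}, every even $z\in\cb$ with $\ell(z)=0$ satisfies
\begin{equation}\label{pinned2}
\tfrac12Q(z)\ge3.2\Big(\int_0^\infty gz\Big)^2+\eps\int_0^Lz^2 .
\end{equation}
By \eqref{Lm}, $Q(\phi')<0$, so $\ell(\phi')\ne0$. Given $v$, we can thus choose $t$ so that $z=v+t\phi'$ has $\ell(z)=0$. Then $\int_0^\infty z\phi'=t\int_0^\infty\phi'^2$, and \eqref{Lm} gives
\begin{align*}
\tfrac12Q(v)&=\tfrac12Q(z)+4t\int_0^\infty\phi^2\phi'z-2t^2\int_0^\infty\phi^2\phi'^2\\
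&=\tfrac12Q(z)+4t\int_0^\infty gz+Nt^2,\qquad N=\int_0^\infty(3.2-2\phi^2)\phi'^2 .
\end{align*}
By the Cauchy--Schwarz inequality and the concavity of the square root,
\[
\Big(N\int_0^\infty V^2\Big)^{1/2}\ge\int_0^1(1-u^2)\sqrt{3.2-2u^2}\,du\ge\tfrac8{15}\sqrt{3.2}+\tfrac2{15}\sqrt{1.2}>1.1 .
\]
So $N>1.21/0.963>1.256$. Since $4|tX|\le3.2X^2+1.25t^2$ for every $X$, \eqref{pinned2} yields $\frac12Q(v)\ge\eps\int_0^Lz^2+0.006t^2$. As $v=z-t\phi'$, the proposition follows.
\end{proof}

\subsection{From local to global coercivity}

\begin{lemma}\label{l:gard}
There are $L,C,\eps>0$ such that $Q(w)\ge\eps\|w\|_*^2-C\int_{-L}^Lw^2$ for all $w\in\cb$. If $\al>\al_*$, we may replace $\|w\|_*^2$ by $\|w\|_*^2+[w]^2$.
\end{lemma}

\begin{proof}
If $u\in L^1$ satisfies $u=O(|x|^{-1})$ and $u''=O(|x|^{-5/2})$ at infinity, then $D^\al u=O(x^{-2})$ there. This is seen by splitting the singular integral at $|x-y|=|x|/2$. The observation applies to $\jx^b-|x|^b$. It also applies to $\sgn x-\phi$, by interpolation between the decay of $\phi'$ and the boundedness of its derivatives. With $h=\jx^b$, \eqref{powers} therefore gives
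\[
h^{-1}D^\al h-V\ge(H-c)\jx^{-\al}-C\jx^{-2}.
\]
Let $z=w/h$, and let $\mathcal G$ be the last term of \eqref{gsr}. Then
\begin{equation}\label{gard}
Q(w)\ge\mathcal G+(H-c)\int\jx^{-\al}w^2-C\int\jx^{-2}w^2 .
\end{equation}

Let $I_0=[-1,1]$ and $I_j=\{2^{j-1}<|x|\le2^j\}$, and let $z_j$ be the root mean square of $z$ on $I_j$. On $I_j\times I_{j+1}$ we have $J(x-y)h(x)h(y)\ge C^{-1}4^{-j}$. So $|z_{j+1}-z_j|\le C\mathcal G^{1/2}$, and
\[
\int_{I_j}\jx^{-2}w^2\le C2^{-j\de}\big(z_0^2+j^2\mathcal G\big).
\]
Summing over large $j$ in \eqref{gard}, we find $L$ such that
\[
Q(w)\ge\tfrac12\mathcal G+(H-c)\int\jx^{-\al}w^2-C\int_{-L}^Lw^2 .
\]
Summing over all $j$ gives $\|\jx^{-1}w\|^2\le C(z_0^2+\mathcal G)$. For $|x-y|<1$,
\[
|w(x)-w(y)|\le h(x)|z(x)-z(y)|+C|x-y|\langle y\rangle^{-1}|w(y)| ,
\]
so also $\|w\|_*^2\le C(z_0^2+\mathcal G)$. This proves the first claim. If $H>c$, we control $\int Vw^2$ as well, and hence $[w]^2=Q(w)+\int Vw^2$.
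\end{proof}

We can now finish the proof of Theorem \ref{t:coer}. Even and odd functions are orthogonal for $Q$, so we treat them separately.

Write an even function as $v+t\phi'$ with $v\perp\phi'$. Proposition \ref{p:even} and Lemma \ref{l:gard} give $Q(v)\ge\eps\|v\|_*^2$. By \eqref{Lm}, $Q(v+t\phi')\ge\frac\eps2\|v\|_*^2-Ct^2$. This is the required bound, once $C_0$ is large.

Let $v=\phi z$ be odd, and put $\bar z=\int_1^2z$. For $0<x<L$ and $1<y<2$ we have $J_o(x,y)\phi(x)\phi(y)\ge C_L^{-1}\phi(x)^2$. So \eqref{odd} gives $\int_{-L}^L(v-\bar z\phi)^2\le C_LQ(v)$. By \eqref{Lm}, $Q(v-\bar z\phi)=Q(v)$, and Lemma \ref{l:gard} gives $\|v-\bar z\phi\|_*^2\le CQ(v)$. Pairing with $\phi\phi'$ shows that $\bar z^2\le C(Q(v)+\dpr v{\phi\phi'}^2)$, which completes the estimate.

For $\al>\al_*$, the same argument bounds $[w]^2$. Finally, $Q\ge0$ on $\{\phi'\}^\perp$, so \eqref{red2} gives $\la^2\le0$ for every eigenvalue. \qed

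\section{Orbital stability: Proof of Theorem \ref{t:stab}}

We follow the strategy of \cite{BGSS,GS}, in which the momentum controls the remaining negative direction of the energy.

\subsection{The Cauchy problem}\label{s:cauchy}
We argue as for $\al=2$, cf.\ \cite{Ge}. The energy controls $\|\psi\|_{L^\infty}$, because it controls a H\"older seminorm and $\|1-|\psi|^2\|$. Given $\psi_0\in\cx$, let $\Psi$ be a mollification of it. Then $\psi_0-\Psi\in H^{\al/2}$, while $\Psi'$, $D^\al\Psi$ and $1-|\Psi|^2$ belong to $H^\infty$.

The function $u=\psi-\Psi$ solves $iu_t=D^\al u+\mathcal F(u)$. For each $s\ge\al/2$, the map $\mathcal F$ is locally Lipschitz on the algebra $H^s$, and $\|\mathcal F(u)\|_{H^s}\le C(\|u\|_{L^\infty})(1+\|u\|_{H^s})$. This gives local well-posedness in $\psi_0+H^{\al/2}$ and persistence of regularity. Energy is conserved for smooth solutions, meaning those with $u\in H^\infty$, and then for all solutions by approximation. The $L^\infty$ bound and Gronwall's inequality make the solutions global.

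By continuous dependence, it suffices to prove Theorem \ref{t:stab} for smooth solutions.

\subsection{The momentum}
For $\psi\in\cx$ with $\psi'\in H^\infty$, we use the untwisted momentum of \cite{BGSS}, normalized to vanish at $\phi$:
\[
P(\psi)=\lim_{n\to\infty}\frac12\Big(\int_{-n}^n\im(\bar\psi\psi')-\arg\frac{\psi(n)}{-\psi(-n)}\Big)\in\R/\pi\mathbb Z .
\]
The function $(1-|\psi|^{-2})\im(\bar\psi\psi')$ is integrable near $\pm\infty$. So the limit exists, and $P(\psi_{\theta,y})=P(\psi)$. Along a smooth solution, the boundary terms in the time derivative vanish as $n\to\infty$, and
\[
\frac{dP}{dt}=\int\im(\bar\psi_t\psi')=\re\int\overline{\big(D^\al\psi+(|\psi|^2-1)\psi\big)}\,\psi'=0 .
\]
We write $|P|$ for the distance from $P$ to $\pi\mathbb Z$.

\begin{lemma}\label{l:P}
Let $\psi=\phi+w$ be as above, with $w=w_1+iw_2$ and $E(\psi)\le E(\phi)+1$. Then, uniformly as $d_*=d_*(\psi)\to0$,
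\[
P(\psi)=-\dpr{w_2}{\phi'}+o(d_*)\pmod\pi .
\]
\end{lemma}

\begin{proof}
The function $\eta=|\psi|^2-\phi^2$ is bounded in $H^{\al/2}$ and small in $L^2$, hence small in $L^\infty$. So $|\psi|\ge\frac12\phi(1)$ for $|x|\ge1$. Also $|w|\le Cd_*$ on $[-2,2]$. Fix a smooth $\chi$ that equals $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. Integrating the derivative of $\chi\arg(\psi/\phi)$, we find
\[
2P=\int\Big(1-\frac\chi{|\psi|^2}\Big)\im(\bar\psi\psi')-\int\chi'\arg\frac\psi\phi\pmod{2\pi},
\]
where $\arg(\psi/\phi)=w_2/\phi+O(d_*^2)$ on the support of $\chi'$. With $a=1-\chi/\phi^2$, the right side equals
\begin{multline*}
\int\Big(a(\phi w_2'-\phi'w_2)-\frac{\chi'w_2}\phi\Big)+\im\int a\bar ww'\\
+\im\int\frac{\chi\eta}{\phi^2\psi}\,w'-\int\frac{\chi\eta\,\phi'w_2}{\phi^2|\psi|^2}+O(d_*^2).
\end{multline*}
The first integral is $-2\dpr{w_2}{\phi'}$, by an integration by parts. The fourth is $O(d_*^2)$.

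For the other two we use $\|w'\|_{H^{\al/2-1}}\le Cd_*$ and $1-\al/2<\al/2$. Since $|a|+|a'|\le C\jx^{-1}$, we have $\|aw\|_{H^{\al/2}}\le Cd_*$, so the second integral is $O(d_*^2)$. The function $\chi\eta/(\phi^2\psi)$ is bounded in $H^{\al/2}$ and is $O(d_*)$ in $L^2$. It is therefore $o(1)$ in $H^{1-\al/2}$, and the third integral is $o(d_*)$.
\end{proof}

\subsection{Conclusion of the proof}
By \eqref{energy} and Lemma \ref{l:P},
\[
E(\psi_0)-E(\phi)\le d(\psi_0)^2,\qquad|P(\psi_0)|\le Cd(\psi_0).
\]
The function $\rho(t)=\inf_{\theta,y}d_*(\psi(t)_{\theta,y})$ is continuous. Suppose that $\rho(t)<\rho_0$, where $\rho_0$ is a small constant. By the implicit function theorem we can choose $\theta,y$ so that $\psi(t)_{\theta,y}=\phi+w$ satisfies
\[
\dpr{w_1}{\phi'}=\dpr{w_2}{\phi\phi'}=0,\qquad d_*:=d_*(\phi+w)\le C\rho_0 .
\]
Indeed, at $\phi$ the Jacobian of the two conditions with respect to $(y,\theta)$ is diagonal, with entries $\|\phi'\|^2$ and $\int\phi^2\phi'=\frac23$.

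By \eqref{energy}, the conservation laws and Lemma \ref{l:P},
\begin{align*}
\tfrac12Q^+(w_1)+\tfrac12Q^+(w_2)+\tfrac14\|\eta\|^2&=E(\psi_0)-E(\phi)+\tfrac12C_0\dpr{w_2}{\phi'}^2\\
&\le Cd(\psi_0)^2+o(d_*^2).
\end{align*}
Each term on the left is non-negative. From $\eta=2\phi w_1+|w|^2$ we also get $|\dpr{w_1}{\phi\phi'}|\le C\|\eta\|+Cd_*^2$. Theorem \ref{t:coer} now gives $d_*^2\le Cd(\psi_0)^2+o(d_*^2)$.

So, for $\rho_0$ small, $\rho(t)<\rho_0$ implies $\rho(t)\le d_*\le Cd(\psi_0)$. If $\eps_0$ is small, continuity gives this bound for all $t$. For $\al>\al_*$, Theorem \ref{t:coer} also gives $[w]\le Cd(\psi_0)$. \qed

\section{Conclusions and Outlook}

For $0<\al<2$, spectral stability and orbital stability of the black soliton are both equivalent to the inequality $c_\al\le H_\al$. The stability of the kink in the real models thus carries over to the Schr\"odinger equation only for $\al\ge\al_*\approx1.808$. It fails at the experimentally realized order $\al=1$.

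We have not treated $\al>2$, where the positivity behind \eqref{odd} is lost. Other open questions are the long-time fate of the unstable soliton, the existence and stability of moving dark solitons, and asymptotic stability for $\al\ge\al_*$.

\appendix

\section{Beta integrals: Proof of \eqref{mom} and \eqref{Hinv}}\label{a:beta}

Let $B$ be the Beta function. By scaling, it suffices to prove \eqref{mom} for $a=1$. For $-1<\gamma<-\de$, termwise integration gives
\[
\int_0^\infty y^\gamma m_1=\frac c{2\be}\Big(B(\gamma+1,\de)+B(-\de-\gamma,\de)-B(\gamma+1,-\de-\gamma)\Big)-\frac c{\be-\gamma}.
\]
Since $m_1=O(y^{-\al-2})$ at infinity, this identity continues analytically to $\gamma<\al+1$. At $\gamma=0$ the bracket is $2/\de$, and at $\gamma=1$ it is $0$. In both cases the integral equals $c/\de$.

At $\gamma=\al$, the first Beta function is $\pi\al\be/(2\sin\pi\de)$. The poles of the other two cancel and leave $\frac12\pi\al\be\cot\pi\de$. So the integral equals $\frac14\pi\al c\cot\frac{\pi\de}2+c=\frac\al{2\si}+c$. This proves \eqref{mom}.

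For \eqref{Hinv}, we have
\begin{align*}
\frac{2\si}b+\kappa&=\int_0^\infty\big(\si\min(1,y)^\be+R(1,y)\big)y^{-1-b}dy\\
&=\frac\si2\int_0^\infty\big(2+2y^\be-|1-y|^\be-(1+y)^\be\big)y^{-1-b}dy .
\end{align*}
Split the integral at $y=1$ and continue each term analytically in the exponent of $y$. The pure powers contribute zero. Using $\si^{-1}=\Gamma(\al)\sin\pi b$ and the reflection formula, we obtain
\[
-\frac\si2\big(2B(-b,\al)+B(-b,-b)\big)=\frac{\pi(1+\cos\pi b)}{\Gamma(1+b)^2\sin^2\pi b}=\frac1H .
\]

\section{Estimates in the core: Proof of Lemma \ref{l:core}}\label{a:core}

\subsection{Primitives of $g$}
Write $g=g_+-g_-$, and set
\[
p(t)=\tfrac45t-\tfrac13t^3,\qquad X(x)=\int_x^\infty g,\qquad Y^\pm(x)=\int_x^\infty g_\pm .
\]
Then $\int_0^xg=-p(\phi)$ and $X=Y^+-Y^-=\frac15G-G^2+\frac13G^3$. The function $X$ changes sign once, from negative to positive. Also $g_+=0$ on $[0,1]$, and $Y^+\le\min(0.0104,\frac15G)$.

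The function $G_0=1-\tanh(0.764x)$ satisfies $G_0\le G$, and its integrals are elementary: $\int_0^1G_0\ge0.650$, $\int_0^2G_0\ge0.847$ and $\int_1^\infty G_0^2\ge0.0473$. Lemma \ref{l:int} then gives $\int_1^\infty G\le0.432$ and $\int_2^\infty G\le0.235$. On $[1,\infty)$ we have $G^2-\frac13G^3\ge G_0^2-\frac13G_0^3\ge0.88G_0^2$. Hence
\begin{equation}\label{b1}
\int_1^\infty X\le0.045,\qquad\int_1^\infty X_+\le0.087,\qquad\int_0^\infty Y^+\le2\cdot0.0104+\tfrac15\cdot0.235<0.068 .
\end{equation}

Since $g_-$ is decreasing, $Y^-=p(\sqrt{0.8})-p(\min(\phi,\sqrt{0.8}))$ is convex. The lower barrier in \eqref{bar} gives
\[
\begin{array}{c|cccccc}
x&0&0.5&1&1.5&2&2.5\\\hline
\phi(x)\ge&0&0.322&0.5776&0.7455&0.8427&0.8949\\
Y^-(x)\le&0.478&0.231&0.080&0.019&0.003&0
\end{array}
\]
The functions $Y^-$, $(Y^-)^2$ and $X_-=(Y^--Y^+(0))_+$ are convex, and $Y^+(0)>0.01$. Bounding each by its piecewise linear interpolant, we get $X_-\le0.07$ on $[1,\infty)$ and
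\begin{equation}\label{b2}
\int_1^\infty X_-\le0.022,\qquad\int_0^\infty(Y^-)^2\le0.0872,\qquad\int_0^12xY^-+\int_1^\infty Y^-\le0.22 .
\end{equation}

\subsection{The bound on $\dpr{A\La_y}{\La_y}_\ch$}
Let $y\ge1$ and $\omega(x)=\si\be x^{-\de}$. On $[1,\infty)$ the weight $\omega$ is decreasing and at most $1$. By \eqref{b1}, \eqref{b2} and the second mean value theorem,
\[
\int_0^\infty\La_0(x,y)g(x)\,dx=\int_1^y\omega X\in[-0.022,\,0.045].
\]
By \eqref{Rb}, $R(x,y)\le\si r\min(x^2,x)$ for all $x$. Integrating by parts,
\[
\int R(x,y)g_+\,dx\le0.1462\cdot0.068<0.01,\qquad\int R(x,y)g_-\,dx\le0.1462\cdot0.22<0.033 .
\]
Therefore $|\int_0^\infty g\La_y|\le0.055$. For $x\le1$ we have $\La(x,y)=R(x,y)\le\si rx^2$. Thus
\[
\dpr{A\La_y}{\La_y}_\ch\le\tfrac15\cdot0.1462^2+3.2\cdot0.055^2<0.014 .
\]

\subsection{The bound on $\|A\|$}
The form $\int_0^1z^2$ on $\ch$ has the same norm as the integral operator with kernel $\La$ on $L^2(0,1)$. Hence
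\[
\|A\|\le\|\La\|_{L^2([0,1]^2)}+3.2\iint\La(x,y)g(x)g(y).
\]
Expanding $(\La_0+R)^2$ and using \eqref{Rb} and \eqref{const},
\[
\|\La\|^2_{L^2([0,1]^2)}\le\frac{\si^2\be^2}{\al(\al+1)}+\frac{\si^2r}9+\frac{\si^2r^2}{5\al}\le0.1694+0.0184+0.0024<0.437^2 .
\]

Next,
\[
\iint\La_0(x,y)g(x)g(y)=\int_0^1\omega\,p(\phi)^2+\int_1^\infty\omega X^2 .
\]
The second integral is at most $0.07\cdot0.022+0.0104\cdot0.087<0.0025$. For the first, we use $p(t)\le\frac45te^{-5t^2/12}$ and $\operatorname{artanh}t\ge te^{t^2/3}$ on $[0,1)$. These give
\[
p(t)^2(\operatorname{artanh}t)^{-3/2}\le0.64\,t^{1/2}e^{-4t^2/3}\le0.328 .
\]
By \eqref{bar}, $p(\phi)^2\le0.22x^{3/2}$. So the first integral is at most $0.22\,\si\be/(\al+\frac12)\le0.0888$.

Finally, we discard the negative cross terms between $g_+$ and $g_-$ and apply \eqref{Rb}. We use $x^\be\le\de+\be x$ for $g_-$, and $x^\be\le x$ on the support of $g_+$. This gives
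\begin{align*}
\iint R(x,y)g(x)g(y)&\le\si r\Big(\de\,Y^-(0)^2+\be\int_0^\infty(Y^-)^2+\int_0^\infty(Y^+)^2\Big)\\
&\le0.1462\,(0.2\cdot0.2285+0.8\cdot0.0872+0.0008)<0.0171 .
\end{align*}
Altogether, $\|A\|\le0.437+3.2\,(0.0888+0.0025+0.0171)<0.786$. \qed

\begin{thebibliography}{99}
\bibitem{BGSS} F. B\'ethuel, P. Gravejat, J.-C. Saut, D. Smets, \emph{Orbital stability of the black soliton for the Gross--Pitaevskii equation}, Indiana Univ. Math. J. 57 (2008).
\bibitem{CS} X. Cabr\'e, Y. Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1111.0796.
\bibitem{De} R. J. Decker, A. Demirkaya, T. J. Alexander, G. A. Tsolias, P. G. Kevrekidis, \emph{Fractional solitons: a homotopic continuation from the biharmonic to the harmonic $\phi^4$ model}, arXiv:2410.18426.
\bibitem{dLM} A. de Laire, P. Mennuni, \emph{Traveling waves for some nonlocal 1D Gross--Pitaevskii equations with nonzero conditions at infinity}, arXiv:1812.08713.
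\bibitem{DG} L. Di Menza, C. Gallo, \emph{The black solitons of one-dimensional NLS equations}, Nonlinearity 20 (2007).
\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008).
\bibitem{GP} T. Gallay, D. Pelinovsky, \emph{Orbital stability in the cubic defocusing NLS equation: II. The black soliton}, J. Differential Equations 258 (2015).
\bibitem{Ge} P. G\'erard, \emph{The Cauchy problem for the Gross--Pitaevskii equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).
\bibitem{GZ} P. G\'erard, Z. Zhang, \emph{Orbital stability of traveling waves for the one-dimensional Gross--Pitaevskii equation}, J. Math. Pures Appl. 91 (2009).
\bibitem{GS} P. Gravejat, D. Smets, \emph{Asymptotic stability of the black soliton for the Gross--Pitaevskii equation}, Proc. London Math. Soc. 111 (2015).
\bibitem{Ho} V. T. Hoang et al., \emph{Observation of fractional evolution in nonlinear optics}, preprint (2024).
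\bibitem{JK} W. J\"ager, H. Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. 343 (1983).
\bibitem{LQ} E. Le Quiniou, \emph{Orbital stability of black solitons for quasilinear Schr\"odinger equations with nonzero conditions at infinity}, arXiv:2605.13629.
\bibitem{Lo} S. Longhi, \emph{Fractional Schr\"odinger equation in optics}, Opt. Lett. 40 (2015).
\bibitem{MP} V. Millot, M. Pegon, \emph{Minimizing $1/2$-harmonic maps into spheres}, arXiv:1901.05790.
\bibitem{PSV} G. Palatucci, O. Savin, E. Valdinoci, \emph{Local and global minimizers for a variational energy involving a fractional norm}, Ann. Mat. Pura Appl. 192 (2013).
\bibitem{PP} D. E. Pelinovsky, M. Plum, \emph{Dynamics of the black soliton in a regularized nonlinear Schr\"odinger equation}, Proc. Amer. Math. Soc. 152 (2024).
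\bibitem{SK} A. G. Stefanov, P. G. Kevrekidis, \emph{Kinks of fractional $\phi^4$ models: existence, uniqueness, monotonicity, stability, and sharp asymptotics}, arXiv:2503.15806.
\end{thebibliography}

\end{document}
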